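\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathfrak R_+}
\newcommand{\lz}{\lambda}
\newcommand{\ez}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\pa}{\partial}
\newcommand{\tf}{\tilde f}
\newcommand{\tR}{\widetilde R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\bN}{\mathbf N}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Product Hardy spaces for Bessel Schr\"odinger operators]{Product Hardy spaces associated with Bessel Schr\"odinger operators: the full range of exponents, parameters and weights}
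\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Betancor, Duong, Li, Wick and Yang characterized the two-parameter Hardy space $H^1$ of the Bessel Schr\"odinger operator $S_\lz$, $\lz>1$, by Riesz transforms, maximal functions and square functions. We find the exact range of each of these characterizations, for $\lz>-1/2$, $0<p<\infty$ and any number of parameters. We also prove them with product $A_\infty$ weights, and show that this condition is necessary among doubling weights. One Riesz transform in each variable suffices however small $p$ is. This follows from a pointwise majorization of Muckenhoupt--Stein conjugate systems which holds for every positive exponent. As an application we determine when the Hardy space is the odd part of the Chang--Fefferman space.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

The quasi-norm of a square integrable function in the Hardy space $H^p(\R)$ can be computed from a maximal function, from a square function, or from the function together with its Hilbert transform. This is true for every $p>0$. Muckenhoupt and Stein \cite{MS} began a parallel theory for the operator
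\[
S_\lz=-\frac{d^2}{dx^2}+\frac{\lz^2-\lz}{x^2}=A_\lz^*A_\lz,\qquad A_\lz=x^\lz\frac d{dx}x^{-\lz},
\]
on $\R_+=(0,\infty)$. Its space $H^1$ was described by Betancor, Dziuba\'nski and Torrea \cite{BDT}.

Betancor, Duong, Li, Wick and Yang \cite[Theorem 1.6]{BDLWY} proved that eight definitions of the product space $H^1$ on $\R_+\times\R_+$ agree when $\lz>1$. They need a nonnegative potential in their version of Merryfield's lemma. They also use that the $r$-th power of the modulus of a conjugate system is subharmonic for $r\ge\lz/(2\lz-1)$, and this excludes small $p$ as well as $\lz\le1$. Our aim is to find the true range of their theorem.

For $\lz>-1/2$ the Hankel transform $\cH_\lz f(x)=\int_0^\infty\sqrt{xy}J_{\lz-1/2}(xy)f(y)\,dy$ is a unitary involution of $L^2(\R_+)$. We use the self-adjoint realization $S_\lz=\cH_\lz\xi^2\cH_\lz$. Its Riesz transform is the unitary operator
\[
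R_{S_\lz}=A_\lz S_\lz^{-1/2}=-\cH_{\lz+1}\cH_\lz .
\]

Now let $n\ge1$, $\X=\R_+^n$ and $\lz=(\lz_1,\dots,\lz_n)\in(-1/2,\infty)^n$. For $x,t\in\X$ we write $x^a=\prod_jx_j^{a_j}$, $dt/t=\prod_jdt_j/t_j$, $D=\prod_jt_j\pa_{t_j}$ and
\[
I(x,t)=\X\cap\prod_j(x_j-t_j,x_j+t_j),\qquad \Gamma(x)=\{(t,y):y\in I(x,t)\}.
\]
The product Poisson and heat operators are
\[
\mathbb P_t=\bigotimes_je^{-t_j\sqrt{S_{\lz_j}}},\qquad \mathbb W_t=\bigotimes_je^{-t_j^2S_{\lz_j}} .
\]
The heat time is $t_j^2$, so that both have the scaling of the cones $\Gamma(x)$. For $f\in L^2(\X)$ set
\begin{align*}
g_Pf(x)&=\Big(\int_{\X}|D\mathbb P_tf(x)|^2\frac{dt}t\Big)^{1/2},&
\cR_Pf(x)&=\sup_t|\mathbb P_tf(x)|,\\
\cS_Pf(x)&=\Big(\iint_{\Gamma(x)}|D\mathbb P_tf(y)|^2\frac{dy\,dt}{(t_1\cdots t_n)^2}\Big)^{1/2},&
\cN_Pf(x)&=\sup_{\Gamma(x)}|\mathbb P_tf(y)|.
\end{align*}
Replacing $\mathbb P_t$ by $\mathbb W_t$ gives $g_h,\cR_h,\cS_h,\cN_h$. The area function of the full gradient is
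\[
\cS_uf(x)=\Big(\iint_{\Gamma(x)}|\nabla_{t_1,y_1}\cdots\nabla_{t_n,y_n}\mathbb P_tf(y)|^2\,dy\,dt\Big)^{1/2}.
\]
For $E\subset\{1,\dots,n\}$ let $R_E$ be the product of the transforms $R_{S_{\lz_j}}$ in the variables $j\in E$, with $R_\emptyset$ the identity. Put
\[
\cC f=\Big(\sum_E|R_Ef|^2\Big)^{1/2}.
\]

\begin{defn}
Let $0<p<\infty$, let $w$ be a weight, that is, a measurable function with $0<w<\infty$ a.e., and let $\cM$ be one of these ten operators. The space $H^p_{\cM}(w)$ is the completion of $\{f\in L^2(\X):\cM f\in L^p(w)\}$ in the quasi-norm $\|\cM f\|_{L^p(w)}$. We write $H^p_{Riesz}(w)$ for $H^p_{\cC}(w)$. Two such spaces \emph{coincide} if their quasi-norms, finite or not, are equivalent on $L^2(\X)$.
\end{defn}

Throughout, $A_\infty$ is the Muckenhoupt class for rectangles in $\X$; see Section \ref{s:weights}. Here is our main result.

\begin{thm}\label{t:main}
Let $n\ge1$, $\lz\in(-1/2,\infty)^n$, $0<p<\infty$ and $x^{p\lz}w\in A_\infty$.
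\begin{enumerate}
\item[(i)] The spaces $H^p_{Riesz}(w)$, $H^p_{g_P}(w)$, $H^p_{g_h}(w)$, $H^p_{\cR_P}(w)$ and $H^p_{\cR_h}(w)$ coincide.
\end{enumerate}
If in addition $w\in A_\infty$, they also coincide with
\begin{enumerate}
\item[(ii)] $H^p_{\cS_P}(w)$ and $H^p_{\cS_h}(w)$;
\item[(iii)] $H^p_{\cN_P}(w)$ and $H^p_{\cN_h}(w)$, provided every $\lz_j\ge0$;
\item[(iv)] $H^p_{\cS_u}(w)$, provided every $\lz_j\in\{0\}\cup(1/2,\infty)$.
\end{enumerate}
\end{thm}

For $w=1$ the hypothesis says that $p\lz_j>-1$ for all $j$, which is automatic if $p\le2$. If every $\lz_j\ge0$, it holds for all $p$ and all $w\in A_\infty$. The remaining restrictions are necessary in the following sense.

\begin{thm}\label{t:sharp}
Let $\lz\in(-1/2,\infty)^n$ and $0<p<\infty$.
\begin{enumerate}
\item[(a)] Let $w=1$ and $p\lz_j\le-1$ for some $j$. Then the spaces defined by $g_P,g_h,\cR_P,\cR_h$ are $\{0\}$, while $H^p_{Riesz}$ is not. The spaces $H^p_{\cS_P}$ and $H^p_{\cS_h}$ contain a function which is not in $H^p_{Riesz}$.
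\item[(b)] If some $\lz_j<0$, then $\cN_Pf\equiv\cN_hf\equiv\infty$ for every nonzero $f\in L^2(\X)$.
\item[(c)] If some $\lz_j\notin\{0\}\cup(1/2,\infty)$, then $\cS_uf\equiv\infty$ for every nonzero $f\in L^2(\X)$.
\item[(d)] If $x^{p\lz}w$ is doubling and $\|\cC f\|_{L^p(w)}\ls\|\cR_hf\|_{L^p(w)}$ on $L^2(\X)$, then $x^{p\lz}w\in A_\infty$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:iff}
Let $0<p<\infty$ and let $w$ be doubling. All ten spaces coincide if and only if $w\in A_\infty$ and every $\lz_j\in\{0\}\cup(1/2,\infty)$.
\end{cor}

The main new tool is the next estimate. It replaces subharmonicity, and it has no critical exponent.

\begin{thm}\label{t:major}
Let $\lz\in(-1/2,\infty)^n$, $r>0$ and $M>1$. For $f\in L^2(\X)$ put $F(t,x)=x^{-\lz}\big(R_E\mathbb P_tf(x)\big)_E$, so that $|F(0,x)|=x^{-\lz}\cC f(x)$. Then for all $t,x\in\X$,
\[
|F(t,x)|^r\le C_{\lz,r,M}\int_{\X}|F(0,y)|^r\prod_j\frac1{t_j}\Big(1+\frac{|x_j-y_j|}{t_j}\Big)^{-M}dy .
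\]
\end{thm}

Write $H^p_{S_\lz}$ for the space in Theorem \ref{t:main}(i) with $w=1$. Let $H^p_o$ be the space defined by the quasi-norm of $f_o$ in the Chang--Fefferman space $H^p(\R\times\dots\times\R)$, where $f_o$ is the extension of $f$ that is odd in each variable. The second main theorem of \cite{BDLWY} states that $H^1_{S_\lz}=H^1_o$. Its exact range is as follows.

\begin{thm}\label{t:odd}
Let $\lz,\mu\in(-1/2,\infty)^n$ and $0<p<\infty$, with $p\lz_j>-1$ and $p\mu_j>-1$ for all $j$. Then $H^p_{S_\lz}$ and $H^p_{S_\mu}$ coincide if and only if, for every $j$,
\[
\lz_j=\mu_j\quad\text{or}\quad p\,(1+\min\{\lz_j,\mu_j\})>1 .
\]
In particular, $H^p_{S_\lz}$ coincides with $H^p_o$ if and only if $p>\max\{1/2,1/(1+\lz_j)\}$ for every $j$ with $\lz_j\ne1$.
\end{thm}

We now compare these results with other work. For $w=x^{(2-p)\lz}$, Theorem \ref{t:main}(i) is a statement about the Bessel operator $-\pa_x^2-\frac{2\lz}x\pa_x$ and the measure $x^{2\lz}dx$. There the Riesz transform characterization was proved for $\lz>0$ and $(2\lz+1)/(2\lz+2)<p\le1$, by Yang and Yang \cite{YY} in one parameter and by Duong, Li, Wick and Yang \cite{DLWY} in two. The harmonic majorization of \cite{MS} needs an exponent at least $2\lz/(2\lz+1)$, and the same threshold appears in the rank one Dunkl theory \cite{Hu}. Bui \cite{Bui} proved boundedness of Riesz transforms on one-parameter Bessel Hardy spaces.

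Some of the other comparisons have counterparts in general settings. In two parameters and under Gaussian bounds, Duong, Hu and Li \cite{DHL} compare weighted norms of $g$-functions and area functions, and Georgiadis, Kyriazis and Petrushev \cite{GKP} compare maximal functions with one another. Li, Li, Song and Yan \cite{LLSY} control the product area function by the non-tangential maximal function for nonnegative locally integrable potentials on stratified groups. Li, Liang, Wick and Wu \cite{LLWW} compare the two for spline averages on products of spaces of homogeneous type. Our proofs do not use these results.

Theorem \ref{t:main}(i) is the combination of three statements, in which all quasi-norms are those of $L^p(w)$. After the preliminaries of Section 2, we show in Section 3 that
\begin{equation}\label{key1}
\|g_Pf\|\approx\|g_hf\|,
\end{equation}
and we treat the area functions of part (ii). In Section 4 we apply a Merryfield type lemma to the square root of the weight and obtain
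\begin{equation}\label{key2}
\|g_Pf\|\ls\|\cR_Pf\|\approx\|\cR_hf\|.
\end{equation}
The maximal functions of part (iii) are treated there too. Section 5 contains the proofs of Theorem \ref{t:major}, of
\begin{equation}\label{key3}
\|\cR_Pf\|\ls\|\cC f\|\ls\|g_Pf\|,
\end{equation}
and of part (iv). Section 6 deals with sharpness, and Section 7 with Theorem \ref{t:odd}.

Constants implied by $\ls$ and $\approx$ never depend on $f$. They depend on a weight in $A_q$ only through $q$ and an upper bound for its $A_q$ constant. All the linear operators above preserve real functions, so we take $f$ to be real.

\section{Kernel estimates and weights}

\subsection{The heat kernel and the Poisson kernel}
Let $n=1$ and put
\[
dm=x^{2\lz}dx,\quad L=x^{-\lz}S_\lz x^\lz=-\pa_x^2-\frac{2\lz}x\pa_x,\quad
\tR=x^{-\lz}R_{S_\lz}x^\lz=\pa_xL^{-1/2}.
\]
Then $m(I(x,t))\approx t(x+t)^{2\lz}$, and $\tR$ is unitary on $L^2(m)$. A smooth even function $\psi$ satisfies
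\begin{equation}\label{e:ode}
\psi'(x)=-x^{-2\lz}\int_0^xL\psi\,dm,\qquad x>0.
\end{equation}
Let $P_t=e^{-t\sqrt L}$ and $W_t=e^{-t^2L}$. In $n$ variables $m$, $P_t$ and $W_t$ denote the corresponding products. We shall always write
\[
\tf=x^{-\lz}f\in L^2(m),\qquad U(t,x)=P_t\tf(x)=x^{-\lz}\mathbb P_tf(x).
\]

In one variable the kernel of $\mathbb W_t$ is (see \cite{BHNV})
\begin{equation}\label{e:heat}
\mathbb W_t(x,y)=\frac1t\,\vartheta_\lz\Big(\frac{xy}{t^2}\Big)e^{-(x-y)^2/4t^2},\qquad
\vartheta_\lz(z)=\tfrac12z^{1/2}e^{-z/2}I_{\lz-1/2}(z/2).
\end{equation}
The power series and the asymptotic expansion of $I_{\lz-1/2}$ give $\vartheta_\lz(z)\approx\min(1,z)^\lz$ and $|z^k\vartheta_\lz^{(k)}(z)|\ls\min(1,z)^\lz$. The kernel of $W_t$ with respect to $m$ is therefore comparable to $t^{-1}(t^2+xy)^{-\lz}e^{-(x-y)^2/4t^2}$. Hence, for every $\lz>-1/2$ and $c>4$,
\begin{equation}\label{e:gauss}
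\frac{\chi_{I(x,t)}(y)}{m(I(x,t))}\ls W_t(x,y)\ls\frac{e^{-(x-y)^2/ct^2}}{m(I(x,t))}.
\end{equation}

Subordination expresses $P_t$ as the average of $W_{st}$ with respect to a fixed probability measure in $s$. So in any number of variables
\begin{equation}\label{e:sub}
\cR_Pf\le\cR_hf,\qquad g_Pf\le g_hf .
\end{equation}
To go in the other direction we use the even Schwartz functions $\Psi_0(\xi)=e^{-\xi^2}\cosh\xi$ and $\Psi_1(\xi)=-e^{-\xi^2}\xi^{-1}\sinh\xi$. Since $e^{-\xi^2}=(\Psi_0(\xi)-\xi\Psi_1(\xi))e^{-\xi}$, in one variable we have
\begin{equation}\label{e:WP}
W_t=\sum_{k=0}^1\Psi_k(t\sqrt L)\,t^k\pa_t^kP_t,\qquad
t\pa_tW_t=-2\sum_{k=0}^1\Psi_k(t\sqrt L)\,t^{k+2}\pa_t^{k+2}P_t .
\end{equation}

\subsection{Finite propagation speed}
Let $n=1$. By \eqref{e:gauss} and \cite{CS}, $\cos(t\sqrt L)$ has propagation speed at most one. Thus, if $\Phi$ is an even Schwartz function whose Fourier transform is supported in $[-a,a]$, the kernel of $\Phi(t\sqrt L)$ vanishes for $|x-y|>at$. A dyadic partition of unity splits any even Schwartz function into even pieces:
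\begin{equation}\label{e:split}
\Phi=\sum_{k\ge0}\Phi_k,\quad \operatorname{supp}\widehat{\Phi_k}\subset[-2^k,2^k],\quad
|\Phi_k(\xi)|\le C_M2^{-kM}(1+|\xi|)^{-M}
\end{equation}
for every $M$.

The even entire function $\phi(z)=z^{1/2-\lz}J_{\lz-1/2}(z)$ satisfies $|\phi(z)|+|\phi'(z)|\ls(1+z)^{-\lz}$ for $z\ge0$. So for large $M$,
\begin{equation}\label{e:diag}
\int_0^\infty\frac{\phi(x\xi)^2+\phi'(x\xi)^2}{(1+t\xi)^M}\,dm(\xi)
\ls\int_0^\infty\frac{(x+1/\xi)^{-2\lz}}{(1+t\xi)^M}\,d\xi\ls\frac1{m(I(x,t))}.
\end{equation}
If $\Phi$ is bounded and rapidly decreasing, then
\begin{equation}\label{e:spec}
\Phi(\sqrt L)\tf(x)=\int_0^\infty\Phi(\xi)\phi(x\xi)\,\xi^{-\lz}\cH_\lz f(\xi)\,dm(\xi).
\end{equation}
This is a smooth even function of $x$. With $\phi'$ in place of $\phi$ the formula gives $\tR\Phi(\sqrt L)\tf$, which is smooth and odd.

\begin{lem}\label{l:kernel}
Let $M$ be large. Kernels are taken with respect to $m$.
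\begin{enumerate}
\item[(a)] If $|\Phi(\xi)|\le(1+\xi)^{-M}$, the kernels of $\Phi(t\sqrt L)$ and $\tR\Phi(t\sqrt L)$ are bounded by $C[m(I(x,t))m(I(y,t))]^{-1/2}$.
\item[(b)] Uniformly for $\Phi$ in a bounded set of even Schwartz functions,
\[
|\Phi(t\sqrt L)(x,y)|\ls m(I(x,t))^{-1}(1+|x-y|/t)^{-M}.
\]
\item[(c)] For such $\Phi$, for $b\in L^2(m)\cap L^\infty$ and for $l=0,1,2$, we have $\|t^l\pa_x^l\Phi(t\sqrt L)b\|_\infty\ls\|b\|_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
The kernel of $\Phi(t\sqrt L)$ is $\int\Phi(t\xi)\phi(x\xi)\phi(y\xi)\,dm(\xi)$, and that of $\tR\Phi(t\sqrt L)$ has $\phi'(x\xi)$ instead. So (a) follows from \eqref{e:diag} and the Cauchy--Schwarz inequality. For (b), apply (a) to the pieces in \eqref{e:split}, and use their supports and the doubling of $m$. For (c), let $\psi=\Phi(t\sqrt L)b$. By (b), $\|\psi\|_\infty+t^2\|L\psi\|_\infty\ls\|b\|_\infty$. By \eqref{e:ode}, $|\psi'(x)/x|\ls\|L\psi\|_\infty$, and hence $\|\psi''\|_\infty\ls\|L\psi\|_\infty$. Finally, $t\|\psi'\|_\infty\ls\|\psi\|_\infty+t^2\|\psi''\|_\infty$.
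\end{proof}

\subsection{Moser type inequality}
For $\lz>0$ an estimate of the following kind is proved in \cite{DGLY}. We need it for all $\lz>-1/2$. Let $B(z,\rho)$ be the open square with centre $z$ and side $2\rho$.

\begin{lem}\label{l:moser}
Let $H(t,x)$ be smooth on $\R_+\times\R$ and even in $x$, with $\pa_t^2H=LH$ for $x>0$. Let $z=(t_0,x_0)$ and $0<\rho<t_0$. For $r>0$, $k\ge0$ and $l\in\{0,1\}$,
\[
\rho^{k+l}|\pa_t^k\pa_x^lH(z)|\ls\Big(\rho^{-2}\iint_{B(z,\rho)}|H|^r\,dx\,dt\Big)^{1/r}.
\]
\end{lem}

\begin{proof}
We may take $\rho=1$ and $x_0\ge0$. Put $B=B(z,1)$. We first bound the left side by the $L^2$ mean of $H$ over $B$ with respect to $|x|^{2\lz}dx\,dt$. Normalize this mean to be one. If $x_0\ge1/4$, interior elliptic estimates on $B(z,1/8)$ suffice.

Let $x_0<1/4$. Since $|x|^{2\lz}\pa_xH=O(|x|^{2\lz+1})$, the function $H$ is a weak solution of $\operatorname{div}(|x|^{2\lz}\nabla H)=0$ across $x=0$. So is each $\pa_t^kH$. Repeated use of Caccioppoli's inequality, followed by the Sobolev inequality in $t$, gives
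\[
\int_0^{1/2}|\pa_t^kH(t_0,y)|^2\,dm(y)\le C_k\qquad\text{for all }k.
\]
By interior estimates $|\pa_t^kH(t_0,1/2)|\le C_k$, and by \eqref{e:ode}
\begin{equation}\label{e:boot}
\pa_x\pa_t^kH(t_0,x)=-x^{-2\lz}\int_0^x\pa_t^{k+2}H(t_0,y)\,dm(y).
\end{equation}
The Cauchy--Schwarz inequality and an integration now give $|\pa_t^kH(t_0,x)|\le C_kx^{-\beta}$ on $(0,1/2)$ for all $k$, with $\beta=\lz+1/2$. If these bounds hold with some $\beta\in[0,2\lz+1)$, then \eqref{e:boot} is $O(x^{1-\beta})$, so they hold with $\max(\beta-1,0)$. After finitely many steps $\beta=0$, and then \eqref{e:boot} is bounded too.

The weight $|x|^{2\lz}$ satisfies a reverse H\"older inequality. So the lemma holds for some exponent $q$, and hence for all $r\ge q$. For $r<q$, let $d(\zeta)$ be the distance from $\zeta$ to $\pa B$, and let $K=\sup_Bd^{2/r}|H|<\infty$. The estimate with exponent $q$ on the squares $B(\zeta,d(\zeta)/2)$ gives $K^q\ls K^{q-r}\iint_B|H|^r$. This bounds $H$ on $B(z,1/2)$, and hence its derivatives at $z$.
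\end{proof}

In $n$ variables we apply the lemma in each pair $(t_j,x_j)$. If $H$ is $U$ or one of its $t$-derivatives, $k$ is a multi-index and $r>0$, we get
\begin{equation}\label{e:moser}
|t^k\pa_t^kH(t,y)|^r\ls\int_{t/2\le s\le3t/2}\av{|H(s,\cdot)|^r}_{I(y,t)}\,\frac{ds}s .
\end{equation}
Here $\av{\cdot}_I$ is the Lebesgue average over $I$, and inequalities between vectors are coordinatewise.

\subsection{Weights}\label{s:weights}
Rectangles are bounded, lie in $\X$ and have sides parallel to the axes. They may touch the boundary of $\X$. For $1<q<\infty$, $w\in A_q$ means that $\av w_I\av{w^{-1/(q-1)}}_I^{q-1}\le C$ for all rectangles $I$, and $A_\infty=\bigcup_qA_q$. A weight is \emph{doubling} if $w(I(x,2t))\le Cw(I(x,t))<\infty$. A \emph{slice} of $w$ is obtained by freezing all variables but one.

We use the following standard facts; see \cite{GR,ST}. They pass from $\R^n$ to $\X$ by even reflection. A weight is in $A_q$ if and only if almost all its slices are in $A_q(\R_+)$, uniformly. It is then doubling, and the strong maximal operator $\cM_s$ is bounded on $L^q(w)$. Also, $w\in A_\infty$ if and only if
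\begin{equation}\label{e:RH}
\av w_I\le C\av{w^{1/2}}_I^2<\infty\quad\text{for all rectangles }I .
\end{equation}

Let $I^+$ be the product of the right halves of the sides of $I$. Every power $x^a$ is essentially constant on $I^+$, and $x^{2\lz}\approx m(I)/|I|$ there. A doubling weight satisfies $w(I)\approx w(I^+)$. It follows that $x^aw$ is doubling if $w$ is doubling and $a\ge0$. Using \eqref{e:RH} on $I^+$, we also see that
\begin{equation}\label{e:power}
w\in A_\infty\text{ and }x^aw\text{ doubling}\quad\Longrightarrow\quad x^aw\in A_\infty .
\end{equation}

We need the extrapolation theorem of Cruz-Uribe, Martell and P\'erez, for the basis of rectangles.

\begin{thm}[\cite{CMP}]
Consider a family of pairs $(u,v)$ of nonnegative measurable functions. Suppose that, for one $p\in(0,\infty)$, the inequality $\|u\|_{L^p(\sigma)}\ls\|v\|_{L^p(\sigma)}$ holds for all pairs and all $\sigma\in A_\infty$. Then the same is true for every $p\in(0,\infty)$.
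\end{thm}

The proviso in \cite{CMP} that the left side be finite is removed by truncating $u$. Note that
\[
\|\cM f\|_{L^p(w)}=\|x^{-\lz}\cM f\|_{L^p(\sigma)},\qquad\sigma=x^{p\lz}w .
\]
So each inequality in \eqref{key1}--\eqref{key3} need only be proved for one $p$ and all $\sigma\in A_\infty$. For $p=2$ we can also work one variable at a time.

\begin{lem}\label{l:tensor}
Let $T_j,T_j'$ be bounded linear maps from $L^2(\R_+)$ to $L^2$ spaces of functions on $\R_+$ with values in separable Hilbert spaces. Suppose that $\|T_jb\|_{L^2(v)}\le C\|T_j'b\|_{L^2(v)}$ for each $j$, almost every slice $v$ of $w$ in the $j$-th direction, and all $b\in L^2(\R_+)$. Then $\|(\bigotimes_jT_j)f\|_{L^2(w)}\le C^n\|(\bigotimes_jT_j')f\|_{L^2(w)}$ for $f\in L^2(\X)$.
\end{lem}

\begin{proof}
Replace $T_j$ by $T_j'$ for one $j$ at a time. To do so, apply the other $n-1$ operators to $f$ and expand the result in an orthonormal basis. Almost every slice of each coefficient lies in $L^2(\R_+)$. Apply the hypothesis to it, then sum and integrate.
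\end{proof}

\section{Proof of the equivalence \eqref{key1}}

Let $\sigma\in A_\infty$, and put $d_t(x,y)=\prod_j(1+|x_j-y_j|/t_j)$. By doubling we can fix $\kappa$ so large that
\begin{equation}\label{e:kappa}
\int_{\X}d_t(x,y)^{-2\kappa}\sigma(x)\,dx\ls\sigma(I(y,t)).
\end{equation}
For a function $H$ on $\X\times\X$ define
\begin{gather*}
\|H\|_\sigma^2=\iint|H(t,x)|^2\sigma(x)\,dx\frac{dt}t,\qquad
[H]_\sigma^2=\iint|H(t,y)|^2\frac{\sigma(I(y,t))}{m(I(y,t))}\,dm(y)\frac{dt}t,\\
H^*(t,x)=\sup\{d_t(x,y)^{-\kappa}|H(s,y)|:\ y\in\X,\ t\le s\le2t\}.
\end{gather*}
Thus $\|DU\|_\sigma=\|x^{-\lz}g_Pf\|_{L^2(\sigma)}$. Fubini's theorem and the doubling of $m$ give
\begin{equation}\label{e:triv}
\|H\|_\sigma+[H]_\sigma\ls\|H^*\|_\sigma .
\end{equation}

\begin{lem}\label{l:square}
Let $Z(t,x)=DW_t\tf(x)$. Then
\[
\|(DU)^*\|_\sigma\approx\|DU\|_\sigma\approx[DU]_\sigma\approx\|Z\|_\sigma\approx[Z]_\sigma .
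\]
\end{lem}

\begin{proof}
Let $\nu$ be either $\sigma\,dx$ or $m$. Its density lies in some $A_q$, so $\av{|b|^{2/q}}_I^q\ls\nu(I)^{-1}\int_I|b|^2d\nu$. Apply \eqref{e:moser} to $\pa_{t_1}\cdots\pa_{t_n}U$ with $r=2/q$. For $k\in\{1,2,3\}^n$ this gives
\[
(t^k\pa_t^kU)^*(t,x)^2\ls\int_{t/2\le s\le3t}\int_{\X}\frac{|DU(s,z)|^2}{d_s(x,z)^{2\kappa}}\,\frac{d\nu(z)}{\nu(I(z,s))}\frac{ds}s .
\]
Integrating and using \eqref{e:kappa}, we obtain
\begin{equation}\label{e:star}
\|(t^k\pa_t^kU)^*\|_\sigma\ls\min\{\|DU\|_\sigma,[DU]_\sigma\}.
\end{equation}
Together with \eqref{e:triv}, this shows that the first three quantities are comparable.

By \eqref{e:WP} and Lemma \ref{l:kernel}(b) in each variable, $Z^*\ls\sum_{k\in\{2,3\}^n}(t^k\pa_t^kU)^*$. Hence \eqref{e:triv}, \eqref{e:star} and \eqref{e:sub} give $[Z]_\sigma\ls\|DU\|_\sigma\le\|Z\|_\sigma$. Finally $Z(\sqrt2t,\cdot)=2^nW_tZ(t,\cdot)$, so
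\[
|Z(\sqrt2t,x)|^2\ls\int W_t(x,y)|Z(t,y)|^2\,dm(y).
\]
By \eqref{e:gauss} and \eqref{e:kappa}, $\int W_t(x,y)\sigma(x)\,dx\ls\sigma(I(y,t))/m(I(y,t))$. Therefore $\|Z\|_\sigma\ls[Z]_\sigma$.
\end{proof}

The lemma gives \eqref{key1} for $p=2$, and extrapolation gives it for all $p$.

We turn to the area functions. Let $\cS$ be $\cS_P$ or $\cS_h$, and let $H$ be $DU$ or $Z$ accordingly. Suppose that $v$ and $\sigma=x^{2\lz}v$ both belong to $A_\infty$. Comparing on $I^+$, we find that $\sigma(I)/m(I)\approx v(I)/|I|$. So
\[
\|\cS f\|_{L^2(v)}\approx[H]_\sigma\approx\|g_Pf\|_{L^2(v)} .
\]
Let $a_j=\max(-\lz_j,0)$. By \eqref{e:power} we may take $v=x^{2a}\tau$ with any $\tau\in A_\infty$. Extrapolation then gives $\|x^a\cS f\|_{L^p(\tau)}\approx\|x^ag_Pf\|_{L^p(\tau)}$ for all $p$. If $w$ and $x^{p\lz}w$ belong to $A_\infty$, so does $\tau=x^{-pa}w$, because each of its slices is a multiple of a slice of one of them. Hence $\|\cS f\|_{L^p(w)}\approx\|g_Pf\|_{L^p(w)}$. This reduces part (ii) of Theorem \ref{t:main} to part (i).

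\section{Proof of the inequalities \eqref{key2}}

Let $\sigma=x^{p\lz}w\in A_q$. Increase $\kappa$ so that $\kappa\ge q/p$, and put
\[
\bN H(x)=\sup_{t,y}d_t(x,y)^{-\kappa}|H(t,y)| .
\]

\medskip\noindent{\bf Step 1: comparison of the maximal functions.}
Let $r=p/q$ and $k\in\{0,1\}^n$. By \eqref{e:moser},
\[
|t^k\pa_t^kU(t,y)|^r\ls d_t(x,y)\,\cM_s\big((x^{-\lz}\cR_Pf)^r\big)(x).
\]
By \eqref{e:WP} and Lemma \ref{l:kernel}(b), $\bN(W_t\tf)\ls\sum_{k\in\{0,1\}^n}\bN(t^k\pa_t^kU)$. The boundedness of $\cM_s$ on $L^q(\sigma)$ and \eqref{e:sub} now give
\begin{equation}\label{e:max}
\|\bN U\|_{L^p(\sigma)}\approx\|\bN(W_t\tf)\|_{L^p(\sigma)}\approx\|\cR_Pf\|_{L^p(w)}\approx\|\cR_hf\|_{L^p(w)} .
\end{equation}

Suppose that $\lz\ge0$ and $w\in A_\infty$. If $(t,y)\in\Gamma(x)$ and $x+t\le z\le x+2t$, then $y^\lz|U(t,y)|\ls z^\lz\bN U(z)$. Averaging in $z$ gives $(\cN_Pf)^r\ls\cM_s((x^\lz\bN U)^r)$ for every $r>0$. Taking $r$ small, we get $\|\cN_Pf\|_{L^p(w)}\ls\|\bN U\|_{L^p(\sigma)}$. Of course $\cR_Pf\le\cN_Pf$, and the same arguments apply to $\cN_h$. So part (iii) of Theorem \ref{t:main} also reduces to part (i).

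\medskip\noindent{\bf Step 2: a Merryfield type lemma.}
The next inequality is modelled on \cite[Lemma 3.1]{Me}. A semigroup takes the place of Merryfield's bump function, as it does in \cite{CFLY,LLSY}. Since we work with $L$, no potential appears.

\begin{lem}\label{l:merry}
Let $n=1$, let $b\in L^2(m)\cap L^\infty$ be real, and let $G=W_tb$. Then, with $\nabla=\nabla_{t,x}$,
\[
\iint|t\nabla U|^2G^2\,dm\frac{dt}t\le\int\tf^2b^2\,dm+36\iint U^2|t\nabla G|^2\,dm\frac{dt}t .
\]
\end{lem}

\begin{proof}
Let $J_\ez$ be the left side restricted to $\ez<t<1/\ez$. Multiply the identity $2|\nabla U|^2=(\pa_t^2-L)U^2$ by $tG^2$ and integrate by parts over this strip:
\[
2J_\ez=B_\ez+\iint U^2\pa_t(G^2)\,dm\,dt-\iint t\,\nabla(U^2)\cdot\nabla(G^2)\,dm\,dt,
\]
where $B_\ez=\big[\int(t\pa_t(U^2)-U^2)G^2\,dm\big]_{t=\ez}^{t=1/\ez}$. There are no boundary terms in $x$. Indeed $U,\nabla U,LU\in L^2(m)$, the functions $G,\nabla G,LG$ are bounded by Lemma \ref{l:kernel}(c), and $U_x,G_x$ are $O(x)$ at the origin.

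Since $G_t=-2tLG$,
\[
\int U^2\pa_t(G^2)\,dm=-4t\int(2UU_xGG_x+U^2G_x^2)\,dm\le8t\int|UU_xGG_x|\,dm .
\]
Therefore
\[
2J_\ez\le B_\ez+12\iint t|U||\nabla U||G||\nabla G|\,dm\,dt\le B_\ez+J_\ez+36\iint tU^2|\nabla G|^2\,dm\,dt .
\]
In $L^2(m)$ we have $(U,tU_t)\to(0,0)$ as $t\to\infty$, and $(U,tU_t,G)\to(\tf,0,b)$ as $t\to0$. As $G$ is uniformly bounded, $B_\ez\to\int\tf^2b^2\,dm$. Since $J_\ez<\infty$, the lemma follows.
\end{proof}

\medskip\noindent{\bf Step 3: the square function.}
For $E\subset\{1,\dots,n\}$ let $\mathbb D_E=\bigotimes_{j\in E}t_j\nabla_{t_j,x_j}$, and omit $E$ when it is the full set. We claim that
\begin{equation}\label{e:SN}
[\mathbb DU]_\sigma\ls\|\bN U\|_{L^2(\sigma)} .
\end{equation}
Since $|DU|\le|\mathbb DU|$, this claim, Lemma \ref{l:square} and \eqref{e:max} give \eqref{key2} for $p=2$. Extrapolation then gives it for all $p$.

Let $b\ge0$ be bounded with bounded support. Applying Lemma \ref{l:merry} in each variable in turn, we get
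\begin{equation}\label{e:iter}
\iint|\mathbb DU|^2(W_tb)^2\,dm\frac{dt}t\ls\sum_E\iint|P_{t_E}\tf|^2\,|\mathbb D_EW_{t_E}b|^2\,dm\frac{dt_E}{t_E},
\end{equation}
where $P_{t_E}$ and $W_{t_E}$ act only in the variables in $E$. We show that each term on the right is $\ls\int(\bN U)^2b^2\,dm$.

Fix $E$, and write $x=(x_E,x')$ and $t=(t_E,t')$. Along some sequence $t'\to0$, for almost every $x'$, the functions $P_{t'}\tf(\cdot,x')$ converge to $\tf(\cdot,x')$ in $L^2$. For these $x'$ and all $t_E,x_E,y_E$,
\begin{equation}\label{e:partial}
|P_{t_E}\tf(y_E,x')|\le d_{t_E}(x_E,y_E)^\kappa\,\bN U(x_E,x').
\end{equation}
This settles the term $E=\emptyset$.

In one variable, $t\nabla W_t=(-2t^2L,t\pa_x)\Phi(t\sqrt L)$ with $\Phi(\xi)=e^{-\xi^2}$. Splitting $\Phi$ as in \eqref{e:split}, we obtain $\mathbb D_EW_{t_E}=\sum_kQ_{k,t_E}$, where $k=(k_j)_{j\in E}$. The operator $Q_{k,t_E}$ has propagation at most $2^{k_j}t_j$ in the $j$-th variable. By the spectral theorem, for every $M$,
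\[
\iint|Q_{k,t_E}\psi|^2\,dm\frac{dt_E}{t_E}\ls2^{-M|k|}\int|\psi|^2\,dm .
\]
For $\alpha>0$ let $\Omega=\{\bN U>2^{-\kappa(|k|+n)}\alpha\}$. By \eqref{e:partial}, $Q_{k,t_E}b=Q_{k,t_E}(b\chi_\Omega)$ almost everywhere on the set where $|P_{t_E}\tf|>\alpha$. Hence
\[
\iint_{\{|P_{t_E}\tf|>\alpha\}}|Q_{k,t_E}b|^2\,dm\frac{dt_E}{t_E}\ls2^{-M|k|}\int_\Omega b^2\,dm .
\]
Integrate against $2\alpha\,d\alpha$, take $M>2\kappa$, and sum over $k$ by Minkowski's inequality. This gives the required bound.

Now let $b$ increase to $x^{-\lz}\sigma^{1/2}$. Then $b^2dm\le\sigma\,dx$. By \eqref{e:gauss} and \eqref{e:RH}, with $I=I(y,t)$,
\[
\lim W_tb(y)\gs\frac1{m(I)}\int_{I^+}x^\lz\sigma^{1/2}\,dx\gs\Big(\frac{\sigma(I)}{m(I)}\Big)^{1/2}.
\]
So \eqref{e:SN} follows from \eqref{e:iter} by monotone convergence.

\section{Proofs of Theorem \ref{t:major} and the inequalities \eqref{key3}}

We begin with $n=1$. Put $V=-\tR P_t\tf$, and identify the vector $F$ of Theorem \ref{t:major} with the complex function $F=U+iV$, which has the same modulus. By \eqref{e:spec},
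\begin{equation}\label{e:CR}
U_x=V_t,\qquad U_t+V_x=-\frac{2\lz}xV .
\end{equation}
In the variable $z=x+it$ this reads $\bar\pa F=-i\lz V/x$. Moreover $F(t,\cdot)\to F(0,\cdot)$ in $L^2(m)$ as $t\to0$, and by \eqref{e:diag}
\begin{equation}\label{e:apriori}
|F(t,x)|\ls t^{-1/2}(x+t)^{-\lz}\|f\|_2 .
\end{equation}

Away from the axis $x=0$ we use the similarity principle of Bers and Vekua \cite{Ve}; see \cite{BLRR} for Hardy spaces of such systems with bounded coefficients. We then reach the axis by unique continuation.

\begin{lem}\label{l:local}
Let $A>0$, $0<r\le2$ and $c\ge2$. Suppose that $|F(t,x)|\le t^{-A}$ for $0<t<2$ and $|x-c|<1$. Then, for $|t-1|\le1/2$ and $|x-c|\le1/2$,
\[
|F(t,x)|\le C\Big(\int_{c-1}^{c+1}|F(0,y)|^r\,dy\Big)^\theta,
\]
where $C,\theta>0$ depend only on $\lz,A,r$.
\end{lem}

\begin{proof}
Let $\beta_\delta=\int_{c-1}^{c+1}|F(\delta,y)|^rdy$. Then $\beta_\delta\to\beta_0$ as $\delta\to0$. We may assume that $\beta_0<1$, and we take $\delta\in(0,1/4)$ so small that $\beta_\delta<1$. Let $Q=\{\delta<t<\delta+7/4,\ |x-c|<1\}$.

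Put $\alpha=\bar\pa F/F$ at the points of $Q$ where $F\ne0$, and $\alpha=0$ elsewhere. Then $|\alpha|\le|\lz|$, and $\bar\pa F=\alpha F$ in $Q$. The function $s=\alpha*(\pi z)^{-1}$ is continuous and bounded by $C|\lz|$. It lies in $W^{1,2}_{\rm loc}$, and $\bar\pa s=\alpha$. So $e^{-s}F$ is holomorphic in $Q$ and continuous on $\overline Q$. If $\omega$ is the harmonic measure of $Q$ at $(t,x)$, it follows that
\[
\log|F(t,x)|\le C+\int_{\pa Q}\log|F|\,d\omega .
\]
The point $(t,x)$ is at distance at least $1/4$ from $\pa Q$. Comparison with half-planes shows that $\omega$ has bounded density with respect to arc length. The mass $\gamma$ of the bottom side is at least an absolute constant $\gamma_0>0$. The other three sides contribute at most $C$ to the integral, because $\log(1/t)$ is integrable. By Jensen's inequality the bottom side contributes at most $\frac\gamma r\log(C\beta_\delta)$. Thus $|F(t,x)|\ls\beta_\delta^{\gamma_0/r}$, and we let $\delta\to0$.
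\end{proof}

\begin{lem}\label{l:eps}
Let $A,\ez>0$ and $0<r\le2$. There is $C=C(\lz,A,r,\ez)$ such that, for all $t,x>0$,
\[
|F(t,x)|\le C\Big(\frac1t\int_{I(x,4t)}|F(0,y)|^rdy\Big)^{1/r}+\ez\sup_{\substack{0<s<2t\\ y\in I(x,4t)}}\Big(\frac st\Big)^A|F(s,y)| .
\]
\end{lem}

\begin{proof}
By dilation and homogeneity we may assume that $t=1$ and that the supremum equals one. If no $C$ works, there are systems $F_k=U_k+iV_k$ and points $x_k$ such that $|F_k(1,x_k)|\ge\ez$ and
\[
|F_k(s,y)|\le s^{-A}\ \text{ on }(0,2)\times I(x_k,4),\qquad\int_{I(x_k,4)}|F_k(0,y)|^rdy\to0 .
\]
Lemma \ref{l:local} with $c=x_k$ shows that $x_k<2$ for large $k$. By symmetry, the bound on $F_k$ then holds on $O=(0,2)\times(-4,4)$.

By Lemma \ref{l:moser}, $\nabla U_k$ is bounded on compact subsets of $O$, uniformly in $k$. From \eqref{e:CR} we have $V_k=-x^{-2\lz}\int_0^x\pa_tU_k\,dm$ for $x>0$. So the same boundedness holds for $V_k/x$, and then for $\nabla V_k$. A subsequence of $F_k$ therefore converges locally uniformly in $O$ to a continuous function $F_\infty$.

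In $O\cap\{x>0\}$ the limit is a weak solution of \eqref{e:CR}, an elliptic system with analytic coefficients. So it is real analytic there. By Lemma \ref{l:local} with $c=2$, it vanishes near $(1,2)$. Hence it vanishes in $O\cap\{x>0\}$, and by continuity on the axis. Thus $F_k(1,x_k)\to0$ along the subsequence, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:major}]
By H\"older's inequality we may assume that $r\le2$. First let $n=1$. We absorb the last term in Lemma \ref{l:eps} into a weighted supremum, a device familiar from \cite{ST}. Fix $(t_0,x_0)$, take $A\ge\max\{|\lz|+1,(M+1)/r\}$, and put
\[
\eta(t,x)=\frac{t\,t_0}{(t+t_0+|x-x_0|)^2},\qquad K=\sup_{t,x>0}\eta(t,x)^A|F(t,x)| .
\]
Both $1/t$ and $x+t$ are at most $C(t_0,x_0)/\eta(t,x)$. So $K<\infty$ by \eqref{e:apriori}.

If $0<s<2t$ and $y\in I(x,4t)$, then
\[
\frac st\,\eta(t,x)\le36\,\eta(s,y),\qquad\frac{\eta(t,x)}t\le\frac1{t_0},\qquad
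\eta(t,x)\le4\Big(1+\frac{|y-x_0|}{t_0}\Big)^{-1}.
\]
Multiply the inequality of Lemma \ref{l:eps} by $\eta(t,x)^A$, and choose $\ez=36^{-A}/2$. Since $Ar\ge M+1$, we get
\[
K\le C\Big(\frac1{t_0}\int_0^\infty\Big(1+\frac{|y-x_0|}{t_0}\Big)^{-M}|F(0,y)|^rdy\Big)^{1/r}+\frac K2 .
\]
As $|F(t_0,x_0)|\le4^AK$, the case $n=1$ is proved.

For general $n$, group the components of $F$ into pairs indexed by $E$ and $E\cup\{j\}$, where $j\notin E$. Apply the case $n=1$ to each pair in the variables $(t_j,x_j)$, for $j=1,\dots,n$ in turn. At each stage the boundary data lie in $L^2(m)$ in the $j$-th variable, for almost every value of the variables already treated. This is because $\tR$ is bounded on $L^2(m)$ and, by \eqref{e:apriori}, evaluation at an interior point is a bounded functional.
\end{proof}

Theorem \ref{t:major} gives $(x^{-\lz}\cR_Pf)^r\ls\cM_s\big((x^{-\lz}\cC f)^r\big)$ for every $r>0$. If $x^{p\lz}w\in A_q$, the choice $r=p/q$ proves the first inequality in \eqref{key3}.

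\begin{proof}[Proof of the second inequality in \eqref{key3}]
By extrapolation and Lemma \ref{l:tensor}, we may take $p=2$ and $n=1$. Let $H=-tU_t$ and
\[
\mathcal A(x)=\sup_{\Gamma(x)}|H|+\Big(\int_0^\infty\sup_{y\in I(x,t)}|H(t,y)|^2\frac{dt}t\Big)^{1/2}.
\]
This function is lower semicontinuous. By Lemma \ref{l:square}, $\|\mathcal A\|_{L^2(\sigma)}\ls\|H^*\|_\sigma\ls\|H\|_\sigma$. Extrapolating once more, we see that it suffices to prove
\begin{equation}\label{e:L1}
\|F(0,\cdot)\|_{L^1(\sigma)}\ls\|\mathcal A\|_{L^1(\sigma)},\qquad\sigma\in A_\infty(\R_+).
\end{equation}
We assume that the right side is finite, and use a tent decomposition as in \cite{CMS}.

Fix an even Schwartz function $\Phi\ge0$, $\Phi\not\equiv0$, with $\operatorname{supp}\widehat\Phi\subset[-1,1]$. Put
\[
K_t=(t^2L,\,t\pa_x)\Phi(t\sqrt L),\qquad TG=\int_0^\infty K_tG(t,\cdot)\frac{dt}t .
\]
By the spectral theorem, $T$ is bounded from $L^2(dm\,dt/t)$ to $L^2(m)$, and $TH=(c_1\tf,c_2\tR\tf)$ with $c_1,c_2>0$. The operator $K_t$ has propagation at most $t$. By Lemma \ref{l:kernel}(c), $\|\pa_xK_tb\|_\infty\ls\|b\|_\infty/t$.

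The open set $\Omega_k=\{\mathcal A>2^k\}$ has finite $\sigma$-measure, so its components $J$ are bounded intervals. Write $\widehat\Omega=\{(t,y):I(y,t)\subset\Omega\}$. The sets $\widehat J\setminus\widehat\Omega_{k+1}$, where $k\in\mathbb Z$ and $J$ is a component of $\Omega_k$, are disjoint and cover $\{H\ne0\}$. Let $H_{k,J}$ be the corresponding pieces of $H$. Then $|TH|\le\sum|TH_{k,J}|$ a.e.

If $H_{k,J}(t,y)\ne0$, then $t$ exceeds the distance from $y$ to $\R_+\setminus\Omega_{k+1}$. Evaluating $\mathcal A$ at points of this set whose distance from $y$ tends to the infimum, we get
\[
|H_{k,J}|\le2^{k+1},\qquad\int_0^\infty|H_{k,J}(t,y)|^2\frac{dt}t\le4^{k+1}\quad\text{for all }y .
\]
Let $a=TH_{k,J}$ and let $I$ be an interval. On $I$, the part of $a$ coming from $t\le|I|$ involves only $y\in3I$, so its norm in $L^2(I,m)$ is $\ls2^km(I)^{1/2}$. The part coming from $t>|I|$ has derivative $O(2^k/|I|)$. Thus $\|a\|_{{\rm BMO}(m)}\ls2^k$.

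Since $a$ vanishes outside $\overline J$, the John--Nirenberg inequality gives $m(\{|a|>2^ks\})\ls e^{-cs}m(J)$. Both $x^{2\lz}$ and $\sigma$ are in $A_\infty$, so the same estimate holds for $\sigma$, with another $c$. Hence $\|a\|_{L^1(\sigma)}\ls2^k\sigma(J)$. Summing over $J$ and $k$ proves \eqref{e:L1}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:main}]
Part (i) follows from \eqref{key1}--\eqref{key3}, and parts (ii) and (iii) were reduced to it. For (iv), note that $\cS_Pf\le\cS_uf$. It remains to show that $\|\cS_uf\|_{L^p(w)}\ls\|g_Pf\|_{L^p(w)}$ for $w\in A_\infty$. By extrapolation and Lemma \ref{l:tensor} we may take $p=2$ and $n=1$. The $L^2$ boundedness required in that lemma is the case $w=1$ of what we now prove.

By \eqref{e:power}, $\sigma=x^{2\lz}w\in A_\infty$. We have $|\nabla(y^\lz U)|\le y^\lz|\nabla U|+\lz y^{\lz-1}|U|$. So, as in Section 3,
\[
\|\cS_uf\|_{L^2(w)}^2\ls[t\nabla U]_\sigma^2+\lz^2\iint y^{2\lz-2}U(t,y)^2\,w(I(y,t)^+)\,dy\,dt .
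\]
The first term is bounded by \eqref{e:SN}. The second is absent if $\lz=0$. If $x\in I(y,t)^+$, then $y+t\le2x$ and $|U(t,y)|\ls\bN U(x)$. So for $\lz>1/2$ the second term is at most
\[
C\int_0^\infty\bN U(x)^2w(x)\int_0^{2x}\!\!\int_0^{2x}y^{2\lz-2}\,dy\,dt\,dx\ls\|\bN U\|_{L^2(\sigma)}^2 .
\]
Now \eqref{e:max} and part (i) finish the proof.
\end{proof}

\section{Sharpness: proofs of Theorem \ref{t:sharp} and Corollary \ref{c:iff}}

We shall use one test function twice. Let $0\le\psi\in C_c^\infty(\R_+)$, $\psi\not\equiv0$, and let $f_0=\bigotimes_j\cH_{\lz_j}\psi$. Then $f_0\approx x^\lz$ near the origin. In one variable, integrate by parts in \eqref{e:spec}, using $y^2\phi(y\xi)=L_\xi\phi(y\xi)$. This gives
\[
|DP_t\tf_0(y)|+|DW_t\tf_0(y)|\le C_M\,te^{-ct}(1+y)^{-M}\qquad\text{for every }M.
\]
So, for any $n$, the functions $\cS_Pf_0$ and $\cS_hf_0$ are bounded and rapidly decreasing. They belong to $L^p(w)$ for every $p$ and every doubling $w$.

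\begin{proof}[Proof of Theorem \ref{t:sharp}(a)--(c)]
Let $f\ne0$, and let $H$ be $U$, $W_t\tf$, or a $t$-derivative of one of them of order at most one in each $t_j$. Then $H$ is smooth up to $x=0$. By \eqref{e:spec}, $H(t,0)$ is, up to a monomial factor, the Laplace transform of a nonzero function, evaluated at $(t_j)$ or $(t_j^2)$. Hence it is real analytic and nonzero for almost every $t$.

(a) It follows that $g_Pf$, $g_hf$, $\cR_Pf$ and $\cR_hf$ are at least $c_fx^\lz$ near the origin. So they are not in $L^p$. The function $f_0$ is not in $L^p$ either, so it belongs to $H^p_{\cS_P}$ and $H^p_{\cS_h}$ but not to $H^p_{Riesz}$. Finally, let $b\in C_c^\infty(\R_+)$. Then $\cH_{\lz_k}b\in L^1$ and the kernel of $\cH_{\lz_k+1}$ is bounded, so $R_{S_{\lz_k}}b\in L^2\cap L^\infty$. Since $p>2$ here, tensor products of such functions lie in $H^p_{Riesz}$.

(b) Let $H$ be $U$ or $W_t\tf$. Given $x$, choose $t>x$ with $H(t,0)\ne0$. Then $(t,y)\in\Gamma(x)$ for all small $y$, and $y^\lz H(t,y)$ is unbounded as $y_j\to0$ with the other coordinates fixed and small.

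(c) Let $H=\big(\prod_{k\ne j}\pa_{t_k}\big)U$. Given $x$, choose $t>x$ with $H(t,0)\ne0$. One component of the gradient in $\cS_uf$ is $y^\lz y_j^{-1}(\lz_jH+y_j\pa_{y_j}H)$. Since $\lz_j\ne0$ and $2\lz_j-2\le-1$, it is not square integrable near $(t,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}(d)]
Let $\sigma=x^{p\lz}w$. We first work in one variable. Fix an even $\Phi\in C_c^\infty(\R)$ equal to one near zero. Let $I$ be an interval with centre $c$, let $\ell\ge|I|$, and let $b$ be supported in $3I\cap\R_+$ with $|b|\ls1$. Put $b^{[\ell]}=b-\Phi(\ell\sqrt L)b$. For every $M$,
\begin{equation}\label{e:mol}
\sup_t|W_tb^{[\ell]}(x)|\ls(1+|x-c|/\ell)^{-M}.
\end{equation}
This follows from \eqref{e:gauss} and Lemma \ref{l:kernel}(b). Indeed, the functions $e^{-s^2\xi^2}\Phi(\xi)$ with $s\le1$ and $e^{-s^2\xi^2}(1-\Phi(\xi))$ with $s\ge1$ form a bounded set of Schwartz functions. By Lemma \ref{l:kernel}(a),
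\begin{equation}\label{e:corr}
|\Phi(\ell\sqrt L)b|+|\tR\Phi(\ell\sqrt L)b|\ls m(I)/m(I(c,\ell))\quad\text{on }I .
\end{equation}

Now fix a rectangle $I_1\times I'$, where $I'=I_2\times\dots\times I_n$ and $\operatorname{dist}(I_1,0)\ge9|I_1|$. For $j\ge2$ let $\tf_j=(\chi_{I_j})^{[K|I_j|]}$. By \eqref{e:corr}, $\tf_j\ge1/2$ on $I_j$ if $K=K(\lz)$ is large.

Let $c$ be the centre of $I_1$, and let $E\subset I_1$ with $|E|\le\ez|I_1|$. Denote the classical Hilbert transform by $\mathbf H$, and put
\[
\Theta=\log\big(1+\ez^{-1}(\chi_E+i\mathbf H\chi_E)\big).
\]
Since $|\log(1+\zeta)|\le|\zeta|$ for $\operatorname{Re}\zeta\ge0$, this is the boundary value of a function in $H^2$ of the upper half-plane, and $|\Theta(y)|\ls|I_1|/|y-c|$ outside $3I_1$. Moreover $|\operatorname{Im}\Theta|\le\pi/2$, and $-\mathbf H\operatorname{Im}\Theta=\operatorname{Re}\Theta\ge\log(1/\ez)$ a.e.\ on $E$. So $b_0=\chi_{3I_1}\operatorname{Im}\Theta$ satisfies $|\mathbf Hb_0|\ge\log(1/\ez)-C$ a.e.\ on $E$.

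For every $\lz_1>-1/2$, $R_{S_{\lz_1}}$ is a principal value operator whose kernel equals
\[
\frac1{\pi(y-x)}+O\Big(\frac1x\Big(1+\log_+\frac{\sqrt{xy}}{|x-y|}\Big)\Big),\qquad x/2<y<2x;
\]
see \cite[Section 4]{BHNV}. Hence $|R_{S_{\lz_1}}b_0+\mathbf Hb_0|\le C$ on $I_1$. Let $b=(c/x)^{\lz_1}b_0$ and $\tf_1=b^{[|I_1|]}$. By \eqref{e:corr}, $|\tR\tf_1|\gs\log(1/\ez)$ a.e.\ on $E$ when $\ez$ is small.

Apply the hypothesis to $f=x^\lz\bigotimes_j\tf_j$. By \eqref{e:mol} and the doubling of $\sigma$,
\[
(\log(1/\ez))^p\,\sigma(E\times I')\ls\|\cC f\|_{L^p(w)}^p\ls\|\cR_hf\|_{L^p(w)}^p\ls\sigma(I_1\times I').
\]
Put $v(x_1)=\av{\sigma(x_1,\cdot)}_{I'}$. We have found an $\ez$, independent of the rectangle, such that $|E|\le\ez|I_1|$ implies $v(E)\le v(I_1)/2$. The choice $E=\{x_1\in I_1:v(x_1)>\av v_{I_1}/\ez\}$ gives
\[
\tfrac12\av v_{I_1}\le(\av v_{I_1}/\ez)^{1/2}\av{v^{1/2}}_{I_1}.
\]
This is \eqref{e:RH} for $v$ on $I_1$. The rightmost tenth of any interval is an admissible $I_1$, and $v$ is doubling. So $v$ satisfies \eqref{e:RH} on all intervals, uniformly in $I'$. Shrink $I'$ to a point and use the differentiation theorem for $L^1$-valued functions. It follows that almost all slices of $\sigma$ in the first direction satisfy \eqref{e:RH} uniformly. The same holds in the other directions, and therefore $\sigma\in A_\infty$.
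\end{proof}

\begin{proof}[Proof of Corollary \ref{c:iff}]
The conditions are sufficient by \eqref{e:power} and Theorem \ref{t:main}. Conversely, if the spaces coincide, then $f_0\in H^p_{\cS_u}(w)$. By Theorem \ref{t:sharp}(c), every $\lz_j$ lies in $\{0\}\cup(1/2,\infty)$. In particular $x^{p\lz}w$ is doubling, so it is in $A_\infty$ by Theorem \ref{t:sharp}(d). Then $w\in A_\infty$ by \eqref{e:power}.
\end{proof}

\section{Application: proof of Theorem \ref{t:odd}}

The operator $S_1$ is the Dirichlet Laplacian. So for $\mu=(1,\dots,1)$ the function $\cR_hf$ is the restriction to $\X$ of the classical product maximal function of $f_o$, and $H^p_{S_\mu}=H^p_o$. It is therefore enough to prove the first assertion. We indicate the parameter of the operator by a superscript.

\begin{proof}[Proof of sufficiency]
Let $n=1$, $p\lz>-1$ and $-\mu<1/p<1+\mu$. We show that $\|f\|_{H^p_{S_\mu}}\ls\|f\|_{H^p_{S_\lz}}$. Form $U$ with the parameter $\lz$, and put $G=x^\lz\bN U$. By \eqref{e:max}, $\|G\|_p\approx\|f\|_{H^p_{S_\lz}}$.

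Fix an integer $M>\kappa/2$. Let $I$ be an interval of length $\ell$ with $\operatorname{dist}(I,0)\ge\ell/3$. Call a smooth function $\psi$ a \emph{bump on $I$} if it is supported in $\overline I$ and $|\psi^{(l)}|\le\ell^{-1-l}$ for $l\le2M$. We claim that
\begin{equation}\label{e:bump}
\Big|\int f\psi\,dy\Big|\ls\inf_IG .
\end{equation}
Let $\gamma(t)=\int\mathbb P^\lz_tf\cdot\psi\,dy$, so that $\gamma^{(2M)}(t)=\int\mathbb P^\lz_tf\cdot S_\lz^M\psi\,dy$. For $x\in I$ and $t\le\ell$ it follows that
\[
|\gamma(t)|+\ell^{2M}|\gamma^{(2M)}(t)|\ls(\ell/t)^\kappa G(x).
\]
Interpolation on $[\ell/2,\ell]$ gives $\ell^l|\gamma^{(l)}(\ell)|\ls G(x)$ for $l<2M$. Since $2M>\kappa$, Taylor's formula at $t=\ell$ yields $|\gamma(0)|\ls G(x)$. This is \eqref{e:bump}.

Let $(\zeta_k)$ be a smooth dyadic partition of unity on $\R_+$, with $\zeta_k$ supported in $J_k=[2^{k-1},2^{k+1}]$. Put $b_k=\inf_{J_k}G$, so that $\sum_k2^kb_k^p\ls\|G\|_p^p$. Let $2^i\le x<2^{i+1}$, and consider $\psi_k(y)=\zeta_k(y)\mathbb W_t^\mu(x,y)$.

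Suppose that $|k-i|\ge3$ or $t\ge x/8$. Put $\rho=\max(x,2^k)$ and $u=\rho/t$. By \eqref{e:heat} and $\mu>-1/2$,
\[
2^{kl}|\psi_k^{(l)}|\ls\rho^{-1}2^{-|k-i|\mu}\,u\max(1,u^{2\mu})e^{-cu^2}\ls\rho^{-1}2^{-|k-i|\mu}.
\]
So $\psi_k$ is $C2^k\rho^{-1}2^{-|k-i|\mu}$ times a bump on $J_k$.

Suppose instead that $|k-i|\le2$ and $t<x/8$. Then $|\psi_k^{(l)}(y)|\ls t^{-1-l}e^{-c(x-y)^2/t^2}$. Split $\psi_k$ dyadically according to the size of $|x-y|/t$. This gives bumps on the intervals $I(x,2^jt)$ with $j\ge0$ and $2^jt\le x/2$, with coefficients $O(2^{-j})$. What remains is a bounded multiple of a bump on $J_k$.

Altogether, \eqref{e:bump} gives
\[
\cR_h^\mu f(x)\ls G(x)+\sum_{k\le i}2^{(k-i)(1+\mu)}b_k+\sum_{k>i}2^{(i-k)\mu}b_k .
\]
After multiplication by $2^{i/p}$, the two sums form the convolution of $(2^{k/p}b_k)$ with a sequence that decays geometrically, because $-\mu<1/p<1+\mu$. Hence $\|\cR_h^\mu f\|_p\ls\|G\|_p$, as claimed.

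Now let $n$ be arbitrary. If $\lz_j\ne\mu_j$, the hypothesis allows us to use this estimate in both directions. By Theorem \ref{t:main},
\[
\|b\|_p^p+\|R_{S_{\lz_j}}b\|_p^p\approx\|b\|_p^p+\|R_{S_{\mu_j}}b\|_p^p,\qquad b\in L^2(\R_+).
\]
By Fubini's theorem we may therefore replace $\lz_j$ by $\mu_j$ in $\sum_E\|R_Ef\|_p^p$, one variable at a time.
\end{proof}

\begin{proof}[Proof of necessity]
The maximal function $\cR_h$ of a tensor product is the product of the maximal functions. The construction below shows that each one-variable space is nonzero. So it suffices to treat $n=1$, $\lz<\mu$ and $p(1+\lz)\le1$, and to find $f\in H^p_{S_\mu}\cap L^2$ which is not in $H^p_{S_\lz}$.

The functions $e_s(y)=y^\mu s^{-\mu-1/2}e^{-y^2/4s}$ satisfy $\mathbb W_t^\mu e_s=e_{s+t^2}$. Let $f=\pa_s^Me_s|_{s=1}$. Then $\cR_h^\mu f(y)\ls y^\mu(1+y)^{-2\mu-1-2M}$, which is in $L^p$ for large $M$.

On the other hand, $\int y^\lz e_s\,dy=cs^{(\lz-\mu)/2}$ with $c>0$. As $\lz<\mu$, it follows that $\int y^\lz f\,dy\ne0$. By \eqref{e:heat} with $t=x$ and dominated convergence,
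\[
\lim_{x\to\infty}x^{1+\lz}\,\mathbb W_x^\lz f(x)=c'\int_0^\infty y^\lz f(y)\,dy\ne0 .
\]
So $\cR_h^\lz f(x)\ge c''x^{-1-\lz}$ for large $x$, and $\cR_h^\lz f\notin L^p$.
\end{proof}

\end{document}
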